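\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}} \nc{\ngo}{\mathfrak{n}}
\nc{\lca}{\mathcal{L}} \nc{\aca}{\mathcal{A}} \nc{\qca}{\mathcal{Q}} \nc{\rca}{\mathcal{R}} \nc{\dca}{\mathcal{D}}
\nc{\CC}{\mathbb{C}} \nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\unm}{\tfrac12} \nc{\eps}{\varepsilon} \nc{\vp}{\varphi}
\nc{\ad}{\operatorname{ad}} \nc{\End}{\operatorname{End}} \nc{\tr}{\operatorname{tr}}
\nc{\sym}{\operatorname{sym}} \nc{\Rea}{\operatorname{Re}} \nc{\Hess}{\operatorname{Hess}} \nc{\lic}{\operatorname{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Stability of exceptional flag manifolds]{On the stability of K\"ahler-Einstein metrics on exceptional flag manifolds}
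\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the formula of Lauret and Will for the Lichnerowicz Laplacian of a compact homogeneous space from invariant to arbitrary symmetric $2$-tensors. We then prove that the K\"ahler-Einstein metric on a flag manifold $M$ of $E_6$, $E_7$ or $E_8$ is stable with respect to all variations if and only if $b_2(M)=1$. This answers a question of Lauret and Will for these groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Einstein metrics on a compact manifold $M$ are the critical points of the total scalar curvature among metrics of a fixed volume. The second variation at such a metric $g$, with Einstein constant $\rho$, is governed by the Lichnerowicz Laplacian $\Delta_L$ on the space of traceless and divergence-free symmetric $2$-tensors ({\it TT-tensors}). The metric is called {\it stable} if $\Delta_L>2\rho$ on this space, and its {\it coindex} is the number of eigenvalues below $2\rho$. A stable metric is rigid and locally maximizes the total scalar curvature among constant scalar curvature metrics of the same volume (see \cite{Bss,SS}).

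If $M=G/K$ and $g$ is $G$-invariant, then $g$ is called {\it $G$-stable} when the same inequality holds on $G$-invariant TT-tensors. On these, $\Delta_L$ is an algebraic operator $\lic_\pg$ (see \cite{L}), whose matrix in the multiplicity-free case was computed by Lauret and Will \cite[Theorem 1.1]{LW}. They used it to show that the K\"ahler-Einstein metric on every flag manifold with $b_2(M)=1$ is $G$-stable (cf.\ \cite{AC}). They raised the question of its stability on the $13$ such spaces with at least three isotropy summands.

The other $G$-stable metrics in \cite{LW} are standard. The one on $E_7/\mathrm{PSO}(8)$ was proved to be stable in \cite{SSW}, and Schwahn \cite{S} later obtained many stable examples from a formula for $\Delta_L$ on normal homogeneous spaces. The K\"ahler-Einstein metrics above are not normal with respect to $G$, so that formula does not apply to them.

We first remove both the invariance and the multiplicity hypotheses from \cite[Theorem 1.1]{LW}. Let $\ggo=\kg\oplus\pg$ be a reductive decomposition, $\{X_i\}$ a $g$-orthonormal basis of $\pg$, and $\Lambda:\pg\to\mathfrak{so}(\pg)$ the Nomizu map of $g$. A symmetric $2$-tensor $T$ is identified with a $K$-equivariant function $A:G\to\sym(\pg)$, on which $X_i$ acts as a left-invariant vector field. All measures have total mass one.

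\begin{theorem}\label{form}
For any $G$-invariant metric on $M=G/K$, $G$ compact, and any symmetric $2$-tensor $T$,
\begin{align*}
\int_M\la\Delta_LT,T\ra=\int_G\Big(&\sum_i|X_iA|^2+2\sum_i\la X_iA,[\Lambda(X_i),A]\ra+\la\lic_\pg A,A\ra\\
&+2\sum_i(\tr A\ad_\pg X_i)^2+2\sum_{i,j}\big\la\big[\ad[AX_i,X_j]_\kg,A\big]X_i,X_j\big\ra\Big).
\end{align*}
\end{theorem}

The proof is short. The difficulty in applications is the first order term, which has to be controlled on infinitely many Fourier modes. Our main result does this for the groups of type $E$.

\begin{theorem}\label{main}
Let $M=G/K$ be a flag manifold of $G=E_6$, $E_7$ or $E_8$, and let $g$ be a $G$-invariant K\"ahler-Einstein metric on $M$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $g$ is stable;
\item[(ii)] $g$ is $G$-stable;
\item[(iii)] $b_2(M)=1$.
\end{enumerate}
If $b_2(M)\ge2$, then the coindex of $g$ is at least $(b_2(M)-1)(\dim G+1)$.
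\end{theorem}

The situation for the $13$ spaces considered in \cite{LW} is now as follows.
\begin{itemize}
\item Ten of them are of type $E$, with three to six isotropy summands. Their K\"ahler-Einstein metrics are stable by Theorem \ref{main}, hence rigid.
\item The space $G_2/\mathrm{U}(2)$ is the quadric of complex dimension $5$. It is symmetric and known to be stable (see \cite{K1,CH}).
\item The two quotients of $F_4$ are not decided here (see Remark \ref{F4}).
\end{itemize}

By the work of Chau and Tam \cite{CT}, the curvature term of $\Delta_L$ has negative eigenvalues on eight of the ten spaces, so the usual Bochner criteria fail. Our proof rests instead on a sign property. In a suitable root basis, the off-diagonal coefficients of $\Delta_L$ on the root components of the adjoint mode are non-positive, and the Hessians of Killing potentials give a positive eigenvector with eigenvalue exactly $2\rho$. We compare every other mode with this eigenvector, one root $\mathrm{SU}(2)$ at a time. Comparison with a positive solution is the classical idea of Perron--Frobenius and Barta. Weighted row sums were used for the curvature of these spaces in \cite{CT}, and the use of Fourier modes goes back to \cite{K1}. The estimates below can be checked by hand.

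\section{Preliminaries}

\subsection{K\"ahler-Einstein metrics}\label{KE}
Let $g$ be a $G$-invariant K\"ahler-Einstein metric on a flag manifold $M$. We use the following known facts.
\begin{enumerate}
\item[(a)] $\Delta_L$ preserves the splitting into hermitian and skew-hermitian symmetric tensors. On the latter, $\Delta_L-2\rho$ is twice the $\bar\partial$-Laplacian on $T^{1,0}M$-valued $(0,1)$-forms (see \cite{K2,DWW}). Since $H^1(M,T^{1,0}M)=0$ by \cite{Bt}, it is positive there.
\item[(b)] On hermitian tensors, $\Delta_L$ corresponds to the Hodge Laplacian on $(1,1)$-forms. Thus primitive harmonic $(1,1)$-forms give TT-tensors in $\ker\Delta_L$ (see \cite{CHI}).
\item[(c)] $\Delta_L$ commutes with trace, divergence and Hessian. The Hodge Laplacian is $\ge2\rho$ on $1$-forms and on functions of mean zero, and Killing potentials $f$ of mean zero satisfy $\Delta f=2\rho f$ (see \cite{Bss,SS}).
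\item[(d)] If $b_2(M)=1$, then $g$ is $G$-stable (see \cite[\S3.1 and \S5]{LW}).
\end{enumerate}

\subsection{Flag manifolds of type $E$}\label{flag}
Let $G=E_6,E_7,E_8$, with root system $\Phi$ and Coxeter number $h=12,18,30$, respectively. We normalize the invariant form so that $(a,a)=2$ for $a\in\Phi$, and identify the Cartan subalgebra with its dual. Choose root vectors $e_a$ with structure constants $\pm1$, with $[e_a,e_{-a}]=a$, and with $e_a^*=e_{-a}$ in unitary representations. They are orthonormal for the invariant hermitian product of $\ggo^\CC$.

A flag manifold with $b_2(M)=1$ is determined by a fundamental weight $Z$. We call $x_a:=(a,Z)$ the {\it level} of $a$ and set
$$
\Phi_j:=\{a\in\Phi:x_a=j\},\quad d_j:=|\Phi_j|,\quad N:=\Phi_1\cup\dots\cup\Phi_r,\quad \zeta:=|Z|^{-2},
$$
where $r$ is the highest level. The root system of $K$ is $\Phi_0$. The holomorphic tangent space $\ngo=\bigoplus_{a\in N}\CC e_a$ is the sum of the inequivalent irreducible $K$-modules $\ngo_j$ with weights $\Phi_j$. The vectors $u_a:=e_a/\sqrt{x_a}$ form a unitary basis for the K\"ahler-Einstein metric, and $\rho=\zeta\sum jd_j$ (see \cite{It}). The spaces with $r=1$ are symmetric and stable (see \cite{K1,CH}), so we assume $r\ge2$.

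For $c\in\Phi_1$, let $n_j$ be the number of $a\in\Phi_j$ with $a+c\in\Phi$. Pairing $\sum_{a\in\Phi_j}a=\zeta jd_jZ$ with $c$ gives
\begin{equation}\label{nj}
n_{j-1}-n_j=\zeta jd_j\quad(2\le j\le r),\qquad n_r=0.
\end{equation}
These numbers are listed in Table \ref{tab}.

\begin{table}[ht]
{\small
$$
\begin{array}{c|c|l|c|c|l}
G&\Phi_0&d_1,\dots,d_r&|Z|^2&\rho&n_1,\dots,n_{r-1}\\ \hline\hline
E_6&A_5&20,1&2&11&1\\
&A_4A_1&20,5&10/3&9&3\\
&A_2A_2A_1&18,9,2&6&7&4,1\\ \hline
E_7&D_6&32,1&2&17&1\\
&A_6&35,7&7/2&14&4\\
&D_5A_1&32,10&4&13&5\\
&A_5A_1&30,15,2&6&11&6,1\\
&A_4A_2&30,15,5&15/2&10&6,2\\
&A_3A_2A_1&24,18,8,3&12&8&6,3,1\\ \hline
E_8&E_7&56,1&2&29&1\\
&D_7&64,14&4&23&7\\
&E_6A_1&54,27,2&6&19&10,1\\
&A_7&56,28,8&8&17&10,3\\
&D_5A_2&48,30,16,3&12&14&10,5,1\\
&A_6A_1&42,35,14,7&14&13&10,5,2\\
&A_4A_3&40,30,20,10,4&20&11&9,6,3,1\\
&A_4A_2A_1&30,30,20,15,6,5&30&9&8,6,4,2,1\\ \hline\hline
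\end{array}
$$}
\caption{Non-symmetric flag manifolds of type $E$ with $b_2(M)=1$. The $d_j$ are complex dimensions, and $h|Z|^2=\sum j^2d_j$.}\label{tab}
\end{table}

For $\beta\in\Phi_0$, let $h_\beta\ge2$ be the Coxeter number of the irreducible component of $\Phi_0$ containing $\beta$. For a root $\nu$ with $x_\nu\ne0$, put $\Phi_0(\nu):=\{\beta\in\Phi_0:(\nu,\beta)=1\}$. On each component, $\sum\beta\otimes\beta$ is $2h_\beta$ times the identity. Hence
\begin{equation}\label{proj}
\nu=\zeta x_\nu Z+\sum_{\beta\in\Phi_0(\nu)}\tfrac1{h_\beta}\beta,\qquad 2=\zeta x_\nu^2+\sum_{\beta\in\Phi_0(\nu)}\tfrac1{h_\beta}.
\end{equation}

\subsection{Curvature}
To a pair $p=(a,b)\in N\times N$ we attach the matrix unit $E_p\in\End(\ngo)$ taking $u_b$ to $u_a$, its weight $\nu(p):=a-b$, and the number
$$
w_p:=\sqrt{\min(x_a,x_b)/\max(x_a,x_b)}.
$$
Let $P_k$, $k=0,2,4,6$, be the set of pairs with $|\nu(p)|^2=k$. Let $P_2'\subset P_2$ consist of the pairs with $x_{\nu(p)}\ne0$. For $p=(a,b)\in P_2$, define $\sigma_p=\pm1$ by $[e_{a-b},e_b]=\sigma_pe_a$.

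The Nomizu map on $\ngo$, extended by the isotropy representation on $\kg$, is the linear map $\Lambda:\ggo^\CC\to\End(\ngo)$ given by (see \cite{It,CT})
$$
\Lambda_c:=\Lambda(e_c)=\sum_{\nu(p)=c}\sigma_pw_pE_p\quad(c\in\Phi),\qquad\Lambda(H)u_a=(a,H)u_a.
$$
Note that $\Lambda_c^*=\Lambda_{-c}$. The curvature acts on $\End(\ngo)$ by
$$
\rca E_{(c,d)}:=R(u_c,\bar u_d)=\tfrac1{\sqrt{x_cx_d}}\big(\Lambda([e_c,e_{-d}])-[\Lambda_c,\Lambda_{-d}]\big),\qquad\rca I=\rho I.
$$
Its matrix $(\rca_{pp'})$ is real, symmetric, and unchanged when both pairs are reversed. It vanishes unless $\nu(p)=\nu(p')$. It is therefore determined by the following form of the formulas in \cite{It,LWZ}.

\begin{lemma}\label{curv}
Let $p=(a,b)$ and $p'=(c,d)$ have the same weight. Assume that $x_b$ is the least of the four levels, and put $s:=x_b+x_c$.
\begin{enumerate}
\item[(i)] If $p\in P_0$, then $B_{ac}:=\rca_{pp'}$ equals $2/x_a$, $1/\max(x_a,x_c)$, $0$ or $-1/(x_a+x_c)$, according as $(a,c)=2,1,0$ or $-1$.
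\item[(ii)] If $p\in P_2$, then $\sigma_p\sigma_{p'}\rca_{pp'}\ge w_pw_{p'}/s$.
\item[(iii)] If $p\in P_4$, then $\rca_{pp}=0$ and $|\rca_{pp'}|\le\frac1s\sqrt{x_ax_b/(x_cx_d)}$.
\item[(iv)] If $p\in P_6$, then $p'=p$ and $\rca_{pp}=-1/s$.
\end{enumerate}
Moreover, $\rca\le\rho$ on $\End(\ngo)^K$.
\end{lemma}

\begin{proof}
Since $\Lambda_{-d}u_b=0$,
$$
\rca_{pp'}=\sqrt{\tfrac{x_b}{x_ax_cx_d}}\Big(\la[[e_c,e_{-d}],e_b],e_a\ra+\tfrac{x_a}s\la[e_c,e_b],[e_d,e_a]\ra\Big).
$$
The first product equals $(a,c)$ on $P_0$, $\sigma_p\sigma_{p'}$ on $P_2$, and $0$ otherwise. The second is $\pm1$ if $b+c\in\Phi$ and $0$ otherwise; its sign is $+$ on $P_0$ and $-$ on $P_6$. As $s-x_a=x_d$, this gives (i)--(iv).

For $a\in\Phi_j$ and $k>j$ we have $\sum_{c\in\Phi_k}B_{ac}\ge\frac1k\sum_{c\in\Phi_k}(a,c)>0$. Thus, in the basis of $\End(\ngo)^K$ given by the projections $I_j$ onto $\ngo_j$, the operator $\rca$ has positive off-diagonal entries and row sums $\rho$. This proves the last claim.
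\end{proof}

\section{A formula for $\Delta_L$ on arbitrary tensors}

\subsection{The general case}
With $c_{ijk}:=\la[X_i,X_j]_\pg,X_k\ra$, the definition of $\lic_\pg$ in \cite{L,LW} reads
$$
\la\lic_\pg A,A\ra=\unm\sum c_{ijk}^2\big((a_k-a_i-a_j)^2+a_k^2-a_i^2-a_j^2\big)=\sum c_{ijk}^2(a_k-a_i)(a_k-a_j)
$$
whenever $AX_i=a_iX_i$. If $A$ is scalar on each isotropy summand, this is the quadratic form of the matrix in \cite[Theorem 1.1]{LW}.

\begin{proof}[Proof of Theorem \ref{form}]
The covariant derivative of $T$ corresponds to $X_iA+[\Lambda(X_i),A]$. At a given point of $G$ we may assume that $AX_i=a_iX_i$. The curvature term of $\la\Delta_LT,T\ra$ is then $\sum\sec(X_i,X_j)(a_i-a_j)^2$, so the part of the integrand without derivatives is
$$
\sum_{i,j}(a_i-a_j)^2\Big(\sec(X_i,X_j)+\tfrac14\sum_k(c_{kij}+c_{jki}-c_{ijk})^2\Big).
$$
By \cite[7.30]{Bss},
\begin{align*}
\sec(X_i,X_j)={}&\la[[X_i,X_j]_\kg,X_i],X_j\ra\\
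&+\sum_k\Big(-\tfrac34c_{ijk}^2+\unm c_{ijk}(c_{kij}+c_{jki})+\tfrac14(c_{kij}-c_{jki})^2-c_{kii}c_{kjj}\Big).
\end{align*}
The coefficient of $(a_i-a_j)^2$ is therefore
$$
\unm\sum_k(c_{kij}^2+c_{jki}^2-c_{ijk}^2)-\sum_kc_{kii}c_{kjj}+\la[[X_i,X_j]_\kg,X_i],X_j\ra.
$$
After summation, these three terms give the last three terms of the theorem. For the second we use $\sum_ic_{kii}=0$, and for the third its symmetry in $i,j$.
\end{proof}

\subsection{Fourier modes on flag manifolds}\label{modes}
Until the end of \S\ref{high} we work in the setting of \S\ref{flag}. Complexified hermitian tensors are the sections of $G\times_K\End(\ngo)$. By the Peter--Weyl theorem they decompose into copies of the spaces $(V\otimes\End(\ngo))^K$, where $V$ is an irreducible unitary $G$-module. We write their elements as $\alpha=\sum\alpha_p\otimes E_p$, where $\alpha_p\in V$ has weight $-\nu(p)$.

Put $\nabla_c\alpha:=e_c\alpha+[\Lambda_c,\alpha]$, with $e_c$ acting on $V$. Invariance under $K$ gives $\nabla_\beta\alpha=0$ for $\beta\in\Phi_0$. For $\pm c\in N$, $\nabla_c$ is the covariant derivative along $e_c$, as in the proof above. Since $\Delta_L-2\rho=\nabla^*\nabla-2\rca$, the operator $\lca:=\unm(\Delta_L-2\rho)$ is given by
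\begin{equation}\label{L}
\la\lca\alpha,\alpha\ra=\sum_{c\in N}\tfrac1{x_c}\qca_c(\alpha)-\la\rca\alpha,\alpha\ra,\qquad\qca_c(\alpha):=\unm\big(|\nabla_c\alpha|^2+|\nabla_{-c}\alpha|^2\big).
\end{equation}
We use \eqref{L} to define $\lca$ also on those $\alpha$ which are only invariant under the maximal torus. Set
\begin{gather*}
\aca_c(\alpha):=\unm\big(|[\Lambda_c,\alpha]|^2+|[\Lambda_{-c},\alpha]|^2\big),\qquad\aca:=\sum_{c\in N}\tfrac1{x_c}\aca_c,\\
m_c(p):=|(\nu(p),c)|,\qquad\eps_c(p):=\min\big(|e_c\alpha_p|^2,|e_{-c}\alpha_p|^2\big).
\end{gather*}
The two numbers in this minimum differ by $m_c(p)|\alpha_p|^2$, so
\begin{equation}\label{Qc}
\qca_c(\alpha)=\sum_p\big(\unm m_c(p)|\alpha_p|^2+\eps_c(p)\big)+\aca_c(\alpha)+2\Rea\la e_c\alpha,[\Lambda_c,\alpha]\ra.
\end{equation}

Fix $c\in N$. The set $N$ is a disjoint union of {\it strings} $\{a,a+c\}$ and of singletons. Let $t_c$ be the function on $N$ which equals $\sqrt{x_a/(x_a+x_c)}$ on the string $\{a,a+c\}$ and $0$ on singletons. Put $\tau_c(a,b):=\unm(t_c(a)^2+t_c(b)^2)$. The products of two parts of this partition divide $N\times N$ into {\it blocks}, and $\qca_c$ is a sum over blocks. There are four types. In (B) and (C), $t$ denotes the value of $t_c$ on the one string involved.
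\begin{enumerate}
\item[(A)] A single pair.
\item[(B)] Two pairs $p,p^c$ in the same $P_k$, both with $m_c=1$.
\item[(C)] Two pairs $p,q$. Either $m_c(p)=0$, $m_c(q)=2$, $p\in P_k$ and $q\in P_{k+2}$ with $k=2,4$; or $m_c(p)=1$, $m_c(q)=3$, $p\in P_2$ and $q\in P_6$.
\item[(D)] Four pairs: $p=(a,b)$ and $p^c=(a+c,b+c)$ in $P_k$, with $m_c=0$; and $q=(a+c,b)$ and $q'=(a,b+c)$ in $P_{k+2}$, with $m_c=2$.
\end{enumerate}
In type (D) write $s=t_c(a)$, $t=t_c(b)$, $\tau=\tau_c(p)$, and adjust the signs of $u_{a+c},u_{b+c}$ so that the two entries of $\Lambda_c$ are positive. With
$$
F:=s\alpha_p-t\alpha_{p^c},\quad F':=s\alpha_{p^c}-t\alpha_p,\quad Y:=e_c\alpha_q,\quad Y':=e_{-c}\alpha_{q'},
$$
the contribution of this block to \eqref{Qc} is
\begin{equation}\label{D}
\begin{split}
&\eps_c(p)+\eps_c(p^c)+\unm(|F|^2+|F'|^2)+|Y|^2+|Y'|^2\\
&\qquad+2\Rea\big(\la Y,F\ra+\la Y',F'\ra\big)-(1-\tau)(|\alpha_q|^2+|\alpha_{q'}|^2).
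\end{split}
\end{equation}
We set $(p^c)^c:=p$. We define $\kappa_c$ to be $t$ on the pairs $p,p^c$ of type (B), $st$ on the pairs $p,p^c$ of type (D), and $0$ on all other pairs.

\subsection{A positive solution}
If $V=\ggo^\CC$, then $\alpha_p=0$ on $P_4\cup P_6$, the diagonal entries $\alpha_{aa}$ lie in the Cartan subalgebra, and $\alpha_p=\eta_p\sigma_pe_{-\nu(p)}$ on $P_2$ for some numbers $\eta_p$.

\begin{lemma}\label{sign}
Let $V=\ggo^\CC$, $p=(a,b)\in P_2$ and $\nu=\nu(p)$. Then $(\lca\alpha)_p$ is $\sigma_pe_{-\nu}$ times
$$
\sum_{c\in N}\frac{(\unm m_c(p)+\tau_c(p))\eta_p-\kappa_c(p)\eta_{p^c}}{x_c}-\sum_{p'}|\rca_{pp'}|\eta_{p'}-\frac{w_p}{|x_\nu|}(\alpha_{aa}-\alpha_{bb},\nu),
$$
where the last term is omitted if $x_\nu=0$.
\end{lemma}

\begin{proof}
Only the signs need an argument. Let $\{H_i\}$ be an orthonormal basis of the real span of $\Phi$. The tensor $\sum e_{-\mu}\otimes\ad e_\mu+\sum H_i\otimes\ad H_i$ is annihilated by $e_c+[\ad e_c,\cdot]$, and it has all $\eta_p=1$. On blocks of types (B) and (D), $\nabla_c$ differs from this operator only by the positive factors $s,t$.

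Consequently, in type (B) with $(\nu(p),c)=-1$, we have $(\nabla_c\alpha)_{p^c}=\pm(\eta_{p^c}-t\eta_p)e_{-\nu}$. In type (D) with $k=2$, we have $F=\pm(s\eta_p-t\eta_{p^c})e_{-\nu}$. This gives the first sum. The second comes from Lemma \ref{curv}(ii), and the last term from \eqref{D} with $k=0$ and $c=\pm\nu$.
\end{proof}

The element
$$
\omega:=\sum_{\mu\in\Phi}e_{-\mu}\otimes\Lambda_\mu+\sum_iH_i\otimes\Lambda(H_i)
$$
represents the covariant derivatives of the Killing fields. Up to a constant factor, these are the tensors $\Hess f$ with $f$ a Killing potential. Thus $\lca\omega=0$ by \S\ref{KE}(c). For $\omega$ we have $\eta_p=w_p$ and $\omega_{aa}=a$. Setting
$$
U_c(p):=\unm m_c(p)+\tau_c(p)-\kappa_c(p)\,w_{p^c}/w_p,
$$
we obtain from Lemma \ref{sign} the key identity
\begin{equation}\label{key}
\sum_{c\in N}\frac{U_c(p)}{x_c}-\sum_{p'}|\rca_{pp'}|\frac{w_{p'}}{w_p}=
\begin{cases}2/|x_{\nu(p)}|,&p\in P_2',\\0,&p\in P_2\setminus P_2'.\end{cases}
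\end{equation}

\section{The adjoint mode}

\begin{proposition}\label{adj}
On $(\ggo^\CC\otimes\End(\ngo))^K$ we have $\lca\ge0$, with kernel spanned by $\omega$ and $Z\otimes I$.
\end{proposition}

\begin{proof}
The element $Z\otimes I$ represents the tensors $fg$ with $f$ a Killing potential, so it lies in the kernel. All equations are real in the chosen basis, so we may take $\alpha$ real. Put $\vp_p:=\eta_p/w_p$ for $p\in P_2$. On $P_2'$, the number $\vp_{(a,b)}$ depends only on $(x_a,x_b)$. Indeed, all weights of $\ngo_j$ are simple, so $\ngo_{j+m}$ occurs at most once in $\ngo_m\otimes\ngo_j$.

Write the component of $\alpha$ along $Z$ as $\zeta Z\otimes S$, where $S=\sum S_jI_j$. For $p=(a,b)\in P_2'$ put
$$
\pi_p:=|x_a-x_b|\,w_p^2,\qquad s_p:=\frac{S_{x_a}-S_{x_b}}{x_a-x_b}.
$$

\smallskip\noindent{\it Step 1: the quadratic form.}
Let $\beta\in\Phi_0$. If $(a,\beta)=1$, then $\nabla_\beta\alpha=0$ gives $\alpha_{aa}-\alpha_{a-\beta,a-\beta}=\vp_{(a,a-\beta)}\beta$. By invariance under the reflection in $\beta$, the number $(\alpha_{aa},\beta)$ is therefore $\vp_{(a,a-\beta)}$, $0$ or $-\vp_{(a+\beta,a)}$, according as $(a,\beta)=1,0$ or $-1$.

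Let $p=(a,b)\in P_2'$ have weight $\nu$, and let $\beta\in\Phi_0(\nu)$. Exactly one of $(a,a-\beta)$ and $(b+\beta,b)$ belongs to $P_2$; call it $p(\beta)$. It forms with $p$ a block of type (B) for $c=\pm(\nu-\beta)$, with $t=w_p$. By \eqref{proj},
\begin{equation}\label{diag}
(\alpha_{aa}-\alpha_{bb},\nu)=\zeta x_\nu^2s_p+\sum_{\beta\in\Phi_0(\nu)}\tfrac1{h_\beta}\vp_{p(\beta)}.
\end{equation}

For distinct $p,p'\in P_2$ let
$$
C_{pp'}:=w_pw_{p'}\Big(|\rca_{pp'}|+\sum_{c:\,p^c=p'}\frac{\kappa_c(p)}{x_c}\Big),
$$
multiplied by $1+1/h_\beta$ if $p$ or $p'$ has weight $\beta\in\Phi_0$. Let $\dca(\vp):=\unm\sum C_{pp'}(\vp_p-\vp_{p'})^2$.

By Schur's lemma, the Cartan part of a simple ideal of $\kg$ contributes to $\la\lca\alpha,\alpha\ra$ exactly $1/h_\beta$ times what its root vectors contribute. Lemma \ref{sign}, \eqref{key}, \eqref{proj} and \eqref{diag} now show that the components orthogonal to $Z$ contribute
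$$
\dca(\vp)+\zeta\sum_{P_2'}\pi_p\vp_p(\vp_p-s_p).
$$
For the component along $Z$ we use \eqref{D}, together with $\sum_N|e_cZ|^2/x_c=\rho|Z|^2$ and $\aca(S)=\unm\sum_{P_2'}\pi_ps_p^2$. Altogether,
\begin{equation}\label{adjform}
\la\lca\alpha,\alpha\ra=\dca(\vp)+\zeta\sum_{P_2'}\pi_p\big(\vp_p^2-2\vp_ps_p+\unm s_p^2\big)+\zeta\la(\rho-\rca)S,S\ra.
\end{equation}
The last term is non-negative by Lemma \ref{curv}. Split $\vp=\vp^++\vp^-$ into its even and odd parts under reversal of pairs. Since $C$, $\pi$ and $s$ are invariant under reversal,
\begin{equation}\label{pm}
\la\lca\alpha,\alpha\ra\ge\dca(\vp^+)-\zeta\sum_{P_2'}\pi_p(\vp_p^+)^2+\zeta\sum_{P_2'}\pi_p(\vp_p^-)^2.
\end{equation}
After subtracting a multiple of $\omega$ from $\alpha$, we may assume that $\psi:=\vp^+$ vanishes on the pairs of levels $(2,1)$.

\smallskip\noindent{\it Step 2: $\dca(\psi)>\zeta\sum_{P_2'}\pi_p\psi_p^2$, unless $\psi=0$ on $P_2'$.}
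There is nothing to prove if $r=2$. For $r\ge3$, Table \ref{tab} gives
\begin{equation}\label{num}
d_1>4(r+1),\qquad n_1\ge6(r+1)\zeta.
\end{equation}
By symmetry it suffices to consider pairs with $m:=x_{\nu(p)}>0$.

Let $m\ge2$. There are $d_1n_{m-1}/d_m$ roots $c\in\Phi_{m-1}$ with $\nu(p)-c\in\Phi_1$. Each gives a block $\{p,p'\}$ of type (B) with $x_{\nu(p')}=1$, $w_p=tw_{p'}$ and $C_{pp'}=w_p^2/(m-1)$. Distribute $\zeta\pi_p\psi_p^2$ equally among these blocks. By \eqref{nj}, each one receives
$$
k_mw_p^2\psi_p^2\le4k_mw_p^2(\psi_p-\psi_{p'})^2+\tfrac43k_mw_{p'}^2\psi_{p'}^2,\qquad k_m:=\frac{n_{m-1}-n_m}{d_1n_{m-1}}\le\frac1{d_1}.
$$
Here $4k_mw_p^2<C_{pp'}$ by \eqref{num}. A given $p'$ occurs at most $n_{m-1}$ times for each $m$, and $\sum k_mn_{m-1}\le n_1/d_1$. It remains to absorb
\begin{equation}\label{rest}
\Big(\zeta+\frac{4n_1}{3d_1}\Big)\sum_{x_{\nu(p')}=1}w_{p'}^2\psi_{p'}^2.
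\end{equation}

A pair $p'$ of levels $(j+1,j)$, $j\ge2$, has the same weight as $n_1$ pairs $p''$ of levels $(2,1)$. For these, $\psi_{p''}=0$, and $C_{p'p''}\ge w_{p'}^2/(2r+2)$ by Lemma \ref{curv}(ii). The coefficient in \eqref{rest} is less than $n_1/(2r+2)$ by \eqref{num}. This proves Step 2.

\smallskip\noindent{\it Step 3.}
Suppose that $\la\lca\alpha,\alpha\ra\le0$. By \eqref{pm} and Step 2, $\vp=0$ on $P_2'$. Then \eqref{adjform} gives $\dca(\vp)=0$ and $s=0$, so $S$ is a multiple of $I$.

Since $\Phi_1$ spans the Cartan subalgebra, every $\beta\in\Phi_0$ lies in $\Phi_0(\nu)$ for some $\nu\in\Phi_1$. As $n_1\ge1$, there is a pair $p$ of weight $\nu$, and hence $\vp_{p(\beta)}=0$. By Lemma \ref{curv}(ii), $\vp$ then vanishes on all pairs of weight $\beta$. Thus $\vp=0$ and $\alpha=\zeta Z\otimes S$.
\end{proof}

\section{The remaining modes}\label{high}

\begin{proposition}\label{other}
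Let $V$ be irreducible and neither trivial nor adjoint. If $\alpha\in(V\otimes\End(\ngo))^K$ is traceless and $\lca\alpha=\lambda\alpha$ with $\lambda\le0$, then $\alpha=0$.
\end{proposition}

We may assume that the weights of $V$ lie in the root lattice. Write the Casimir eigenvalue of $V$ as $2h+2\delta$, and put $\gamma:=2/\delta$. Among the modules in question, the least Casimir eigenvalues are $36$, $56$ and $96$, attained in dimensions $650$, $1539$ and $3875$. Therefore
\begin{equation}\label{gamma}
\gamma\le\tfrac13,\ \tfrac15,\ \tfrac19\quad\text{for }E_6,\ E_7,\ E_8,\qquad\text{and in all cases}\quad\gamma\le\tfrac1r.
\end{equation}
We denote by $\alpha^\mu$ the part of $\alpha$ with $\nu(p)=\mu$, and put $\alpha^*:=\alpha-\alpha^0$.

\subsection{An estimate for each root}
For $c\in N$, put $D_c(p):=1/(2h_\beta-1)$ if one of $\nu(p)\pm c$ is a root $\beta\in\Phi_0$, and $D_c(p):=0$ otherwise. For $q=(a,b)\in P_4$, put $W_c(q):=\unm x_c(B_{ac}+B_{bc})$ if $c$ is orthogonal to $a$ or to $b$. If $c$ is orthogonal to neither, put
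$$
W_c(q):=\begin{cases}
\tau_c(q),&\text{if $q$ lies in a block of type (C)},\\
\tau_c(q)-1-2D_c(q),&\text{if $q$ lies in a block of type (D) and $m_c(q)=2$},\\
0,&\text{otherwise}.
\end{cases}
$$

\begin{lemma}\label{local}
For $c\in N$ and $\theta:=\gamma x_c$,
\begin{align*}
\qca_c(\alpha^*)-\sum_{\beta\in\Phi_0}\frac{\aca_c(\alpha^\beta)}{h_\beta}\ge{}&\sum_{p\in P_2}\Big((U_c(p)-D_c(p))|\alpha_p|^2+\theta\eps_c(p)\Big)\\
&+(1-\theta)\sum_{\nu(p)=\pm c}\eps_c(p)+\sum_{q\in P_4}W_c(q)|\alpha_q|^2.
\end{align*}
\end{lemma}

\begin{proof}
We argue block by block. Type (A) is immediate from \eqref{Qc}. If there is a string, then $x_c<r\le6$, and \eqref{gamma} gives
\begin{equation}\label{theta}
t_c^2\le1-x_c/r\le1-\theta,\qquad t_c/3\le1-\theta.
\end{equation}

{\it Type (B).} Decompose $V$ under the subgroup $\mathrm{SU}(2)$ attached to $c$. On a summand of dimension $2k$, the map $e_c$ from weight $-1$ to weight $1$ has norm $k$, and $\eps_c$ is $k^2-1$ times the squared norm. Since $k\le1+\frac13(k^2-1)$ for all positive integers $k$, the block contributes at least
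\begin{equation}\label{B}
\unm(1+t^2)(|\alpha_p|^2+|\alpha_{p^c}|^2)-2t|\alpha_p||\alpha_{p^c}|+\theta(\eps_c(p)+\eps_c(p^c)).
\end{equation}
This is non-negative, which settles the case of $P_6$. For $P_4$, let $p$ involve the lower root of the string. The inequality $2t|\alpha_p||\alpha_{p^c}|\le|\alpha_p|^2+t^2|\alpha_{p^c}|^2$ leaves the coefficients $\mp\unm(1-t^2)$, which are the values of $W_c$.

For $P_2$, \eqref{B} is the sum of the required terms in $U_c$ and $\eps_c$ and of
$$
tw_pw_{p^c}\big(|\alpha_p|/w_p-|\alpha_{p^c}|/w_{p^c}\big)^2.
$$
If one of the two pairs, say $p$, has weight $\beta\in\Phi_0$, then $w_p=1$, $w_{p^c}=t$, and the block contributes $\unm t^2|\alpha_p|^2$ to $\aca_c(\alpha^\beta)$. We then use
$$
(t|\alpha_p|-|\alpha_{p^c}|)^2-\frac{t^2|\alpha_p|^2}{2h_\beta}\ge-\frac{|\alpha_{p^c}|^2}{2h_\beta-1}.
$$

{\it Type (C).} The two roots of $p$ have different levels, so no $\alpha^\beta$ is involved. The cross term is at most $2t\sqrt{\eps_c(p)}\,|\alpha_q|\le(1-\theta)\eps_c(p)+|\alpha_q|^2$ in absolute value, and the claim follows from \eqref{Qc}.

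{\it Type (D).} For $k=4$ we only use that the contribution is non-negative. For $k=0$ there is no cross term, because $\alpha^*$ has no diagonal entries.

Let $k=2$ and, by symmetry, $x_a\ge x_b$. Then $w_{p^c}/w_p=s/t$, so
$$
\unm(|F'|^2-|F|^2)=U_c(p)|\alpha_p|^2+U_c(p^c)|\alpha_{p^c}|^2.
$$
Suppose first that $x_a>x_b$. In \eqref{D} we discard $|Y+F|^2$ and use
$$
|Y'|^2+2\Rea\la Y',F'\ra\ge2|\alpha_{q'}|^2-2|\alpha_{q'}||e_cF'|\ge-\unm|e_cF'|^2\ge-\tau(\eps_c(p)+\eps_c(p^c)).
$$
This suffices, since $\tau\le1-\theta$ by \eqref{theta}.

Suppose now that $x_a=x_b$, and put $\beta=a-b$. Then $F'=-F$, and the block contributes $|F|^2$ to $\aca_c(\alpha^\beta)$. Also $(1-\theta)(\eps_c(p)+\eps_c(p^c))\ge\unm|e_cF|^2$. So it is enough to show that
$$
\unm|e_cF|^2+\big(1-\tfrac1{h_\beta}\big)|F|^2+|Y|^2+|Y'|^2+2\Rea\la Y-Y',F\ra\ge-\frac{2(|\alpha_q|^2+|\alpha_{q'}|^2)}{2h_\beta-1}.
$$
We check this on the $\mathrm{SU}(2)$-isotypic component of spin $l$. It is clear for $l=0$. For $l\ge1$, put $L=l(l+1)$. Minimizing over $F$ bounds the left side from below by
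$$
\Big(L-\frac{2L}{L/2+1-1/h_\beta}\Big)(|\alpha_q|^2+|\alpha_{q'}|^2).
$$
The coefficient equals $-2/(2h_\beta-1)$ for $L=2$ and is positive for $L\ge6$.
\end{proof}

\subsection{Orthogonal pairs}

\begin{lemma}\label{four}
For every $q=(a,b)\in P_4$, the following number is positive:
$$
\Theta(q):=\sum_{c\in N}\frac{W_c(q)}{x_c}-\sum_{q'=(a',b')}|\rca_{qq'}|\sqrt{\frac{x_{a'}x_{b'}}{x_ax_b}}-\gamma\,\#\{\beta\in\Phi_0:(\nu(q),\beta)=2\}.
$$
\end{lemma}

\begin{proof}
Assume $x_a\ge x_b$, and let $\ell=3,4,6$ for $E_6,E_7,E_8$. There are orthonormal vectors $z_1,\dots,z_{\ell+2}$ such that the $\pm z_i\pm z_j$ form a subsystem $D_{\ell+2}$ of $\Phi$, with $a=z_2+z_1$ and $b=z_2-z_1$. The roots orthogonal to neither $a$ nor $b$ are $\pm z_1\pm z_k$ and $\pm z_2\pm z_k$, $k\ge3$. Put
$$
u:=(Z,z_1)\ge0,\qquad v:=(Z,z_2),\qquad y_k:=(Z,z_k)\quad(k\ge3),
$$
choosing signs so that $y_k\ge0$. Then $x_a=v+u$, $x_b=v-u$, $y_k-u\in\mathbb Z$ and $y_k\le r-v$.

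Since $\sum_cB_{ac}=\sum_cB_{bc}=\rho$, we can write $\Theta(q)=\rho-\Gamma$, where $\Gamma=\sum_{k\ge3}\Gamma_k$ and $\Gamma_k$ collects the terms involving $z_k$. They are as follows.
\begin{itemize}
\item Each $c\in N$ among the roots above contributes $\unm(B_{ac}+B_{bc})-W_c(q)/x_c$. If $(a,c)=(b,c)=1$, this is $1/\max(x_a,x_c)$ for $x_c\ge x_b$, and $\unm(1/x_a+1/x_b)$ for $x_c<x_b$. If $(a,c)=(b,c)=-1$, it is negative. If $(a,c)=1=-(b,c)$, it is $1/x_a+2D_c(q)/x_c$ for $x_c<x_a$, and $0$ otherwise. The last statement also holds with $a,b$ exchanged.
\item The pair $q'=(z_k+z_1,z_k-z_1)$ occurs if and only if $y_k>u$. By Lemma \ref{curv}(iii), it contributes at most $\frac1{v+y_k}\min\big(1,\frac{y_k^2-u^2}{v^2-u^2}\big)$.
\item Each of the roots $z_1\pm z_k$ which has level zero contributes $\gamma$.
\end{itemize}

Let $n$ be the number of $k$ with $y_k=u$. The corresponding roots of level zero generate a subsystem of $\Phi_0$, of type $D_{n+1}$ if $u=0$ and of type $A_n$ if $u>0$. The term $D_c(q)$ occurs only for $c=z_1+z_k$ with $y_k=u>0$, and then $h_\beta\ge n+1$. Adding up,
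$$
\begin{array}{l|l}
y_k<u&\Gamma_k=4/x_a\\
y_k=u=0&\Gamma_k=2/x_a+2\gamma\\
y_k=u>0&\Gamma_k\le3/x_a+\gamma+\frac1{(2n+1)u}\\
u<y_k<v&\Gamma_k<1/v+\frac32(1/x_a+1/x_b)\\
y_k\ge v&\Gamma_k\le1/v.
\end{array}
$$
For $u=\unm$, the terms $\frac1{(2n+1)u}$ add up to less than $1$.

We now check that $\Gamma<\rho$, using \eqref{gamma} and Table \ref{tab}. Triples of numbers refer to $E_6,E_7,E_8$, for which $\rho\ge7,8,9$. For $E_8$ the $z_i$ form a basis, so $|Z|^2=u^2+v^2+\sum y_k^2$.

\smallskip\noindent{\it Case $u\ge1$.} Here $x_a\ge3$, and the fourth line occurs only if $x_b\ge2$. Thus $\Gamma_k\le\max(\frac43+\gamma,\frac{35}{24})$, and $\Gamma\le5,\frac{92}{15},\frac{35}4$.

\smallskip\noindent{\it Case $u\le\unm$, $x_b\ge3$.} We get $\Gamma\le\frac43\ell$ if $u=0$, and $\Gamma<\frac76\ell+1$ if $u=\unm$. In both cases $\Gamma<\frac32\ell\le\rho$.

\smallskip\noindent{\it Case $(x_a,x_b)=(1,1)$.} Here $\Gamma\le\ell+n(1+2\gamma)$. For $n\le2$ this is at most $\frac{19}3,\frac{34}5,\frac{76}9$. If $n\ge3$, then $\Phi_0\supset D_4$. So either $G=E_7$ and $\Gamma\le\frac{48}5<13\le\rho$, or $G=E_8$ and $\Gamma\le\frac{40}3<14\le\rho$.

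\smallskip\noindent{\it Case $(2,1)$.} Here $\Gamma<n(\frac32+\gamma)+\frac23(\ell-n)+1\le\frac{13}2,\frac{39}5,\frac{32}3$. This leaves $E_8$ with $\rho=9$, where $n\le4$ and so $\Gamma<\frac{79}9$.

\smallskip\noindent{\it Case $(2,2)$.} Each $\Gamma_k<2$, so $\Gamma<6,8,12$. This leaves $E_8$ with $r=5,6$. In both spaces $|Z|^2>4+5+(r-2)^2$, so at least two of the $y_k$ are $\ge2$. Hence $\Gamma<4\cdot2+1=9$.

\smallskip\noindent{\it Case $(3,2)$.} Here $\Gamma<\frac{33}{20}\ell+1=\frac{119}{20},\frac{38}5,\frac{109}{10}$. This leaves $E_8$ with $\rho=9$, where $\sum y_k^2=\frac{47}2$ and $y_k\le\frac72$. At least one $y_k$ is therefore $\ge\frac52$, and at least two are if $n\ge1$. Thus $\Gamma<5\cdot\frac{33}{20}+\frac25<9$ if $n=0$, and $\Gamma<4\cdot\frac{33}{20}+\frac45+1<9$ if $n\ge1$.
\end{proof}

\subsection{Proof of Proposition \ref{other}}
For $p\in P_2'$ we write $m(p):=|x_{\nu(p)}|$ and $\eps(p):=\eps_{\nu(p)}(p)$.

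\smallskip\noindent{\it Step 1: the off-diagonal part.}
Let $\Phi^+=N\cup\Phi_0^+$ be a positive system. For any root $\nu$ we have $\sum_{c\in\Phi^+}|(\nu,c)|=2h-2$. Evaluating the Casimir operator on $\alpha_p$ therefore gives
$$
\sum_{c\in\Phi^+}\eps_c(p)=\delta|\alpha_p|^2,\qquad p\in P_2.
$$

Let $\beta\in\Phi_0^+$. The tensor $\alpha$ is invariant under the corresponding $\mathrm{SU}(2)$, which acts on $\End(\ngo)$ with spins at most $1$. Hence $\eps_\beta(p)=0$ unless $\nu(p)\perp\beta$. For a root $\nu\perp\beta$, the equations $\nabla_{\pm\beta}\alpha=0$ give $|e_\beta\alpha^\nu|^2=2|\alpha^{\nu-\beta}|^2=2|\alpha^{\nu+\beta}|^2$. Since $\gamma\delta=2$, it follows that
\begin{equation}\label{exc}
\gamma\sum_{p\in P_2}\sum_{c\in N}\eps_c(p)=2\sum_{p\in P_2}|\alpha_p|^2-\gamma\sum_{q\in P_4}\#\{\beta\in\Phi_0:(\nu(q),\beta)=2\}\,|\alpha_q|^2.
\end{equation}

If $\eps(p)\ne0$ for some $p\in P_2'$, then twice a root is a weight of $V$. In that case $\delta\ge h+2$, and so $\gamma x_c\le2r/(h+2)<\unm$ for all $c$. Moreover, \eqref{proj} and $\frac1{2h_\beta-1}\le\frac2{3h_\beta}$ give $\sum_cD_c(p)/x_c\le\frac4{3m(p)}$ on $P_2'$, while $D_c=0$ on $P_2\setminus P_2'$.

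We bound the curvature term by $2|\alpha_p||\alpha_{p'}|\le\xi|\alpha_p|^2+\xi^{-1}|\alpha_{p'}|^2$, with $\xi=w_{p'}/w_p$ on $P_2$ and $\xi=\sqrt{x_{a'}x_{b'}/(x_ax_b)}$ on $P_4$. Now divide the inequality of Lemma \ref{local} by $x_c$ and sum over $c$. By \eqref{key}, \eqref{exc} and Lemma \ref{curv}(iv),
\begin{equation}\label{off}
\begin{split}
\la\lca\alpha^*,\alpha^*\ra\ge{}&\sum_{\beta\in\Phi_0}\frac{\aca(\alpha^\beta)}{h_\beta}+2\sum_{P_2}|\alpha_p|^2+\sum_{P_2'}\frac{\frac23|\alpha_p|^2+\unm\eps(p)}{m(p)}\\
&+\sum_{P_4}\Theta(q)|\alpha_q|^2+\sum_{P_6}|\rca_{qq}||\alpha_q|^2.
\end{split}
\end{equation}

\smallskip\noindent{\it Step 2: the diagonal part.}
Write $\alpha^0=\alpha'+\alpha''$, where $\alpha''=\sum S_j\otimes I_j$, $S_j\in V^K$, is the component of $\alpha$ in $V\otimes\End(\ngo)^K$. Put $X':=\Rea\la\lca\alpha',\alpha^*\ra$ and $X'':=\Rea\la\lca\alpha'',\alpha^*\ra$. The eigenvalue equation gives
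\begin{equation}\label{eig}
\la\lca\alpha^*,\alpha^*\ra+X'+X''=\lambda|\alpha^*|^2\le0.
\end{equation}
By \eqref{D}, each of $X',X''$ is a sum of terms $\frac1{x_c}\Rea(\la Y,F\ra+\la Y',F'\ra)$ over the blocks of type (D) with $k=0$. As $|Y|^2=2|\alpha_q|^2+\eps(q)$, and likewise for $Y'$,
\begin{equation}\label{X1}
|X'|\le\sum_{P_2'}\frac{|\alpha_p|^2+\unm\eps(p)}{m(p)}+\aca(\alpha').
\end{equation}

The form $\aca$ on $\End(\ngo)$ is non-negative and $K$-invariant. By Schur's lemma, $\aca(\alpha^\mu)=\sum_\Pi a_\Pi\dim\Pi_\mu$, where $\Pi$ runs over the irreducible $K$-types in $\End(\ngo)$, $\Pi_\mu$ is the weight space, and $a_\Pi\ge0$ does not depend on $\mu$. If $\Pi$ is non-trivial, then $\Pi_0$ is spanned by the spaces $e_{-\beta}\Pi_\beta$ with $\beta$ simple in $\Phi_0$. Hence $\dim\Pi_0\le\sum_{\beta\in\Phi_0}\dim\Pi_\beta/h_\beta$, and
\begin{equation}\label{transfer}
\aca(\alpha')\le\sum_{\beta\in\Phi_0}\frac{\aca(\alpha^\beta)}{h_\beta}.
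\end{equation}
The same inequality holds with $|\cdot|^2$ in place of $\aca$.

To estimate $X''$, put $J:=\sum_{c\in N}|e_c\alpha''|^2/x_c$. The tensor $\alpha''$ is traceless. By $G$-stability, $\aca-\rca$ is positive on the traceless part of $\End(\ngo)^K$, so $\la\lca\alpha'',\alpha''\ra\ge J$. Also $\la\lca\alpha',\alpha''\ra=0$, because the weight-preserving part of $\lca$ preserves the $K$-types of $\End(\ngo)$. Pairing the eigenvalue equation with $\alpha''$ thus gives
\begin{equation}\label{J}
J\le|X''|.
\end{equation}

We claim that, for $c\in\Phi_m$ and $S\in V\otimes\End(\ngo)^K$,
$$
|[\Lambda_{\pm c},S]|^2\le b_m|S|^2,\qquad\text{where }b_1=\tfrac34\text{ and }b_m=\tfrac43\text{ for }m\ge2.
$$
For $m\ge2$ this holds because the strings are disjoint and $t_c^2\le\frac23$. For $m=1$ and $S=\sum v_j\otimes I_j$, the left side is $\sum g_j|v_{j+1}-v_j|^2$, with $g_j=\frac j{j+1}n_j$. Put $g_0=0$ and $\chi_j:=(g_{j-1}+g_j)/d_j$. From
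$$
|v_{j+1}-v_j|^2\le(\chi_j+\chi_{j+1})\big(|v_j|^2/\chi_j+|v_{j+1}|^2/\chi_{j+1}\big)
$$
we get the bound $\max_j(\chi_j+\chi_{j+1})\,|S|^2$. In Table \ref{tab} this maximum is largest in the last row, where it equals $\frac{23}{75}+\frac{73}{180}<\frac34$.

Apply the claim to $S=e_{\mp c}\alpha''$. The Cauchy--Schwarz inequality gives $|X''|^2\le2J\sum_{P_2'}b_{m(p)}|\alpha_p|^2/m(p)$. By \eqref{J},
\begin{equation}\label{X2}
|X''|\le2\sum_{P_2'}\frac{b_{m(p)}}{m(p)}|\alpha_p|^2.
\end{equation}

\smallskip\noindent{\it Step 3.}
Substituting \eqref{off}, \eqref{X1}, \eqref{transfer} and \eqref{X2} into \eqref{eig}, we obtain
$$
0\ge2\sum_{P_2}|\alpha_p|^2-\sum_{P_2'}\frac{\frac13+2b_{m(p)}}{m(p)}|\alpha_p|^2+\sum_{P_4}\Theta(q)|\alpha_q|^2+\sum_{P_6}|\rca_{qq}||\alpha_q|^2.
$$
The coefficients in the second sum are at most $\frac{11}6$. By Lemmas \ref{four} and \ref{curv}(iv), $\alpha^*=0$. Then $\alpha'=0$ by \eqref{transfer} for norms, and $J=0$ by \eqref{J}. Each $S_j$ is therefore $G$-invariant. Since $V$ is non-trivial, $\alpha=0$. \qed

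\section{Stability and coindex}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii). Harmonic forms are $G$-invariant, so (ii) implies (iii) by \S\ref{KE}(b).

Assume (iii), with $r\ge2$ as in \S\ref{flag}. Let $T$ be a TT-eigentensor of $\Delta_L$ with eigenvalue at most $2\rho$. By \S\ref{KE}(a), $T$ is hermitian, and we may assume that it lies in a single isotypic component for $G$. If this component is trivial, then $T=0$ by \S\ref{KE}(d). If it is adjoint, then Proposition \ref{adj} gives $T=\Hess f_1+f_2g$ for some functions $f_1,f_2$. Such a tensor is orthogonal to all TT-tensors, so $T=0$. In every other case $T=0$ by Proposition \ref{other}. This proves (i).

Finally, let $b_2(M)\ge2$. Let $\mathcal H$ be the $(b_2(M)-1)$-dimensional space of invariant TT-tensors in $\ker\Delta_L$ given by \S\ref{KE}(b). Let $\mathcal F\simeq\ggo$ be the space of Killing potentials of mean zero. For $f\in\mathcal F$ and $T\in\mathcal H$,
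$$
(\Delta_L-2\rho)(fT)=-2\nabla_{\operatorname{grad}f}T.
$$
For $T,T'\in\mathcal H$, the $1$-form $\la\nabla T,T'\ra$ is invariant and hence zero. So the bilinear form of $\Delta_L-2\rho$ vanishes on $\mathcal F\otimes\mathcal H$.

The intersection of this space with $\ker(\Delta_L-2\rho)$ is a $G$-submodule, hence of the form $\mathcal F\otimes\mathcal H_0$. The gradients of elements of $\mathcal F$ span every tangent space, so $\mathcal H_0$ consists of parallel traceless tensors. As $M$ is de Rham irreducible, $\mathcal H_0=0$.

The dimension of an isotropic subspace which meets the radical trivially is at most the negative index. Thus $\Delta_L$ has at least $(b_2(M)-1)\dim G$ eigenvalues below $2\rho$ on the adjoint isotypic component. By \S\ref{KE}(c), the corresponding eigentensors are TT. Adding $\mathcal H$ gives the stated bound.
\end{proof}

\begin{remark}\label{F4}
The argument for the coindex bound works for every simple $G$. The proof of stability uses that all roots have the same length, both in the list of blocks in \S\ref{modes} and in Lemma \ref{sign}. We do not know whether the K\"ahler-Einstein metrics on the two spaces $F_4/\mathrm{SU}(3)\times\mathrm{SU}(2)\times\mathrm{U}(1)$ are stable.
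\end{remark}

\begin{thebibliography}{DWW}
\bibitem[AC]{AC} S. Anastassiou, I. Chrysikos, Ancient solutions of the homogeneous Ricci flow on flag manifolds, {\it Extracta Math.} {\bf 36} (2021).
\bibitem[Be]{Bss} A. Besse, {\it Einstein manifolds}, Springer, 1987.
\bibitem[Bo]{Bt} R. Bott, Homogeneous vector bundles, {\it Ann. of Math.} {\bf 66} (1957).
\bibitem[CHI]{CHI} H.-D. Cao, R. Hamilton, T. Ilmanen, Gaussian densities and stability for some Ricci solitons, arXiv:math/0404165.
\bibitem[CH]{CH} H.-D. Cao, C. He, Linear stability of Perelman's $\nu$-entropy on symmetric spaces of compact type, {\it J. Reine Angew. Math.} {\bf 709} (2015).
\bibitem[CT]{CT} A. Chau, L.-F. Tam, K\"ahler $C$-spaces and quadratic bisectional curvature, arXiv:1202.4542.
\bibitem[DWW]{DWW} X. Dai, X. Wang, G. Wei, On the variational stability of K\"ahler-Einstein metrics, {\it Comm. Anal. Geom.} {\bf 15} (2007).
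\bibitem[I]{It} M. Itoh, On curvature properties of K\"ahler $C$-spaces, {\it J. Math. Soc. Japan} {\bf 30} (1978).
\bibitem[K1]{K1} N. Koiso, Rigidity and stability of Einstein metrics: the case of compact symmetric spaces, {\it Osaka J. Math.} {\bf 17} (1980).
\bibitem[K2]{K2} N. Koiso, Einstein metrics and complex structures, {\it Invent. Math.} {\bf 73} (1983).
\bibitem[L]{L} J. Lauret, On the stability of homogeneous Einstein manifolds, arXiv:2105.06336.
\bibitem[LW]{LW} J. Lauret, C. Will, On the stability of homogeneous Einstein manifolds II, arXiv:2107.00354.
\bibitem[LWZ]{LWZ} Q. Li, D. Wu, F. Zheng, An example of compact K\"ahler manifold with nonnegative quadratic bisectional curvature, arXiv:1110.1749.
\bibitem[S]{S} P. Schwahn, The Lichnerowicz Laplacian on normal homogeneous spaces, arXiv:2304.10607.
\bibitem[SS]{SS} P. Schwahn, U. Semmelmann, Einstein metrics, their moduli spaces and stability, arXiv:2507.18463.
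\bibitem[SSW]{SSW} P. Schwahn, U. Semmelmann, G. Weingart, Stability of the non-symmetric space $E_7/\mathrm{PSO}(8)$, {\it Adv. Math.} {\bf 432} (2023).
\end{thebibliography}

\end{document}
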